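# A short proof of a stronger bound for value sets of sparse polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shparlinski and Voloch proved that a polynomial with $t$ terms over $\mathbb F_p$, subject to two gcd conditions, takes $\gg_t p^{4/(3t+4)}$ values. We give a short, self-contained proof using only the pigeonhole principle, a dimension count and Vandermonde determinants. It also improves the exponent to $3/(2t+1)$.

## 1. Introduction

Let $p$ be a prime, let $t\ge2$, and let
$$f(X)=\sum_{i=1}^t a_iX^{n_i},\qquad a_i\in\mathbb F_p^*,\quad 1\le n_i<p-1 .$$

**Previous results.** Shparlinski and Voloch [7, Theorem 3.3] proved that there is $c(t)>0$ such that the conditions

- **(i)** $\gcd(n_i-n_j,p-1)\le c(t)\,p$ for all $i\ne j$,
- **(ii)** $\gcd(n_1,\dots,n_t,p-1)=1$

imply
$$\#f(\mathbb F_p)\gg_t \min\{p^{2/3},\,p^{4/(3t+4)}\}.$$
I know of no later improvement or simplification. The root bounds of Canetti et al. [1] and Kelley [4] give at best $p^{1/(t-1)}$, and that only under stronger gcd conditions.

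The proof in [7] replaces $f$ by a Laurent polynomial $g$ of smaller degree and counts points on each component of the curve $g(X)=g(Y)$. It rests on four outside results:

- the root bound of [1];
- a bound for unit equations over function fields [10], transferred to characteristic $p$ by Stöhr–Voloch theory [9] and applied following Zannier [12];
- the Weil bound;
- Voloch's bound for points on plane curves of large degree [11].

**What is new.** We prove the following theorem without any of these results. The proof uses no theory of algebraic curves, not even Bézout's theorem.

> **Theorem.** Suppose that (i) holds with $c(t)=2^{-t(t+1)-2}$ and that (ii) holds. Then
> $$\#f(\mathbb F_p^*)\ \ge\ \frac{(p-1)^{3/(2t+1)}}{128\,t^{3/2}} .$$

Since $3/(2t+1)>4/(3t+4)$, this contains the theorem of Shparlinski and Voloch and improves it for every $t\ge2$.

**The idea.** We reduce the degree using two variables instead of one. This gives a Laurent polynomial $F(X,Y)$ whose values are values of $f$, and a derivation $\delta$ with $\delta F=0$. If the value set $A$ is small, then counting dimensions gives a nonzero multiple of $\prod_{a\in A}(F-a)$ of the form $\sum_h\varphi_hh^p$, where $h$ runs over the monomials of low degree. Applying $\delta$ shows that the Wronskian of these monomials vanishes. But its leading coefficient is a nonzero Vandermonde determinant.

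**Credit.** Degree reduction by pigeonhole comes from [1], and the choice of a point with no vanishing subsum comes from [7]. The auxiliary polynomial is of Stepanov's type [8], in a form close to that of Heath-Brown and Konyagin [3]. Making it vanish on whole level curves and differentiating along them was suggested by the recent proofs of the Szemerédi–Trotter theorem by Lewko [5] and by Miao and Xie [6]. Reading a Wronskian's leading term as a Vandermonde determinant is classical; see [9]. The multiplicity bound in Section 4 is Hajós's lemma [2]. Everything we use from these sources is proved below.

**Notation and parameters.** Put
$$N=p-1,\qquad \mathbf n=(n_1,\dots,n_t),\qquad A=f(\mathbb F_p^*),\qquad V=\#A .$$
For a vector, $|\cdot|$ is the maximum norm.

If $N\le(4t)^t$, the claimed lower bound is less than $1$. So assume $N>(4t)^t$. Let $k\ge1$ be the largest integer with $k(4tk^2)^t<N$, and put
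$$M=\frac{N}{4tk^2}.$$
Then $k<N/4$. By maximality $(2k)^{2t+1}(4t)^t\ge N$, so $k\ge N^{1/(2t+1)}/(4\sqrt t)$. It therefore suffices to derive a contradiction from the assumption
$$V<k^3/2. \tag{1}$$

## 2. Reduction to two variables

We first find $c\in\mathbb F_p^*$ such that
$$\sum_{i\in I}a_ic^{n_i}\ne0\qquad\text{for every nonempty }I\subseteq\{1,\dots,t\}. \tag{2}$$

Let $R=2^{t+1}$ and cut $[0,N)^t$ into $R^t$ equal cubes. Two of the points $s\mathbf n \bmod N$, $0\le s\le R^t$, lie in the same cube. Subtracting them gives an integer $s$ with $1\le s\le R^t$ and a vector $\mathbf u\equiv s\mathbf n\pmod N$ with $|\mathbf u|\le N/R$.

The coordinates $u_i$ are distinct, because $u_i=u_j$ would give $\gcd(n_i-n_j,N)\ge N/R^t$, contrary to (i). So each of the $2^t-1$ Laurent polynomials $\sum_{i\in I}a_iX^{u_i}$ has at most $2N/R=N/2^t$ roots in $\mathbb F_p^*$. Some $x\in\mathbb F_p^*$ is a root of none of them, and $c=x^s$ satisfies (2).

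Now cut $[0,N)^t$ into $(4tk^2)^t$ cubes of side $M$. By (ii), the $N$ points $s\mathbf n\bmod N$, $0\le s<N$, are distinct. By the choice of $k$, some cube contains at least $k+1$ of them.

Suppose these points are collinear. Then two of them differ by a vector $\mathbf m\equiv s\mathbf n \pmod N$, for some $s$, with $0<|\mathbf m|\le M/k$. The Laurent polynomial $\sum_i a_ic^{n_i}X^{m_i}$ is nonconstant by (2), so it takes each value at most $2M/k$ times on $\mathbb F_p^*$. Its value at $x$ is $f(cx^s)\in A$. Hence $V\ge Nk/(2M)=2tk^3$, contrary to (1).

So among the differences of these points there are linearly independent vectors $\mathbf m\equiv s\mathbf n$ and $\mathbf m'\equiv s'\mathbf n \pmod N$, both of norm at most $M$. Put
$$F(X,Y)=\sum_{i=1}^t a_ic^{n_i}X^{m_i}Y^{m_i'},\qquad v_i=(m_i,m_i').$$
Then
$$F(x,y)=f(cx^sy^{s'})\in A\qquad\text{for all }x,y\in\mathbb F_p^*. \tag{3}$$
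By (2), every exponent $v_i$ still occurs in $F$ after like terms are collected. Moreover,
$$|v_i|\le M,\qquad v_1,\dots,v_t\ \text{span}\ \mathbb R^2,\qquad N\mid\det(v_i,v_j)\ \text{ for all } i,j. \tag{4}$$
The last property holds because $v_i\equiv n_i\,(s,s')\pmod N$.

## 3. The dimension count

Define a derivation on Laurent polynomials by
$$\delta h=XY\,(F_Xh_Y-F_Yh_X).$$
It annihilates $F$ and every $p$-th power, and it shifts exponents by vectors of norm at most $M$. Let $\mathcal H$ be the set of the $k^2$ monomials $X^iY^j$ with $0\le i,j<k$.

> **Lemma.** The Wronskian $\det(\delta^rh)_{0\le r<k^2,\ h\in\mathcal H}$ is not zero.

We prove the lemma in Section 4. Here we deduce the theorem from it.

Let $G=\prod_{a\in A}(F-a)$. Then $G\ne0$ and $\delta G=0$, and $G$ vanishes on $(\mathbb F_p^*)^2$ by (3).

The polynomials in $\mathbb F_p[X,Y]$ of degree less than $kp$ in each variable form a space of dimension $(kp)^2$. Consider two subspaces.

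- The first consists of the polynomials $\sum_{h\in\mathcal H}\varphi_hh^p$ in which each $\varphi_h\in\mathbb F_p[X,Y]$ has degree at most $N/2$ in each variable. Its dimension is $k^2\big(\frac{p+1}2\big)^2>\frac14(kp)^2$.
- The second consists of the elements of the form $G\Psi$, with $\Psi$ a Laurent polynomial. Up to a monomial factor, $G$ is a polynomial of degree at most $2VM$ in each variable, and $2VM<kp/8$ by (1). So this subspace has dimension at least $\big(\frac78kp\big)^2>\frac34(kp)^2$.

The two subspaces therefore have a nonzero common element:
$$\sum_{h\in\mathcal H}\varphi_hh^p=G\Psi,\qquad\text{with not all }\varphi_h\text{ zero}.$$

Let $0\le r<k^2$. Applying $\delta^r$ gives $\sum_h h^p\,\delta^r\varphi_h=G\,\delta^r\Psi$. On $(\mathbb F_p^*)^2$ we have $G=0$ and $h^p=h$. Hence the Laurent polynomial $\sum_hh\,\delta^r\varphi_h$ vanishes on this $N\times N$ grid. In each variable, its exponents lie in an interval of length at most
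$$k+\frac N2+2k^2M=k+\frac N2+\frac N{2t}<N .$$
So it is identically zero.

Write $B_{q,r}=\sum_h(\delta^qh)(\delta^r\varphi_h)$. We have just shown that $B_{0,r}=0$ for $r<k^2$. The product rule gives
$$B_{q+1,r}=\delta B_{q,r}-B_{q,r+1},$$
so by induction on $q$ we have $B_{q,r}=0$ whenever $q+r<k^2$. In particular,
$$\sum_{h\in\mathcal H}\varphi_h\,\delta^qh=0\qquad(0\le q<k^2).$$
By the lemma, every $\varphi_h$ is zero. This contradiction proves the theorem. $\qquad\blacksquare$

## 4. Proof of the lemma

We work over $\overline{\mathbb F}_p$. We may replace $\mathcal H$ by any basis of its span, since this multiplies the Wronskian by a nonzero constant.

**Coordinates.** By (4), the convex hull of $0,v_1,\dots,v_t$ is a two-dimensional polygon. Choose an edge $[v,v']$ that does not contain $0$. Its endpoints are among the $v_i$ and are linearly independent. Write $v'-v=\ell w$, with $\ell\ge1$ an integer and $w\in\mathbb Z^2$ primitive, and put $d=|\det(v,w)|>0$.

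Complete $w$ to a basis $z,w$ of $\mathbb Z^2$, choosing the sign of $z$ so that $v$ has $z$-coordinate $+d$. Let $Z$ and $W$ be the monomials with exponents $z$ and $w$. The monomial with exponent $\lambda$ has $Z$-degree $\pm\det(\lambda,w)$, with a fixed sign. Since $[v,v']$ is an edge,
$$F=Z^dE(W)+(\text{lower powers of }Z),$$
where $E$ is a Laurent polynomial with at least $2$ and at most $t$ terms. By the chain rule,
$$\delta h=\pm ZW(F_Zh_W-F_Wh_Z).$$
The sign does not affect the lemma, so we ignore it.

Let $\alpha\ne0$ be a root of $E$, of multiplicity $\mu$. Then
$$1\le\mu\le t-1 .$$
Indeed, write $E=\sum_i\beta_iW^{e_i}$ with distinct $e_i$. They differ by at most $\ell\le2M<p$, so they are distinct modulo $p$. If $\mu\ge t$, then applying $(W\frac{d}{dW})^r$ at $\alpha$ gives $\sum_i e_i^r\beta_i\alpha^{e_i}=0$ for $0\le r<t$. This is impossible by Vandermonde's determinant.

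**Leading terms.** Expand in powers of $Z$ and $T=W-\alpha$. We write $h=\eta Z^bT^j+\cdots$ if every other term of $h$ has either a lower power of $Z$, or the same power of $Z$ and a higher power of $T$. The constant $\eta$ is allowed to be zero. Thus $F=\gamma Z^dT^\mu+\cdots$ with $\gamma\ne0$.

If $h=\eta Z^bT^j+\cdots$, then the formula for $\delta$ gives
$$\delta h=\alpha\gamma\,\kappa\,\eta\,Z^{b+d}T^{j+\mu-1}+\cdots,\qquad\text{where }\kappa=dj-\mu b .$$
Replacing $(b,j)$ by $(b+d,\,j+\mu-1)$ lowers $\kappa$ by $d$. Hence
$$\delta^rh=\kappa(\kappa-d)\cdots\big(\kappa-(r-1)d\big)\cdot\big(\alpha\gamma Z^dT^{\mu-1}\big)^r\cdot\eta Z^bT^j+\cdots. \tag{5}$$

**A basis.** The exponents of the monomials in $\mathcal H$ of a given $Z$-degree $b$ are consecutive lattice points on a line parallel to $w$. So these monomials are $h_b,h_bW,\dots,h_bW^{J_b}$, for some monomial $h_b$ and some $J_b\ge0$ with $J_b|w|<k$. Replace them by
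$$h_b,\ h_bT,\ \dots,\ h_bT^{J_b}.$$
The new basis consists of $k^2$ elements $\eta Z^bT^j+\cdots$, with $\eta\ne0$ and with distinct pairs $(b,j)$. Any two of these pairs satisfy
$$|b-b'|<2k|w|,\qquad |j-j'|<k/|w|. \tag{6}$$

In (5), the second factor depends only on the row $r$, and the third only on the column $h$. The first is a monic polynomial of degree $r$ in $\kappa$. So, up to a nonzero factor, the leading coefficient of the Wronskian is the Vandermonde determinant of the $k^2$ numbers $\kappa=dj-\mu b$. It remains to show that these are distinct modulo $p$.

**Distinctness.** By (4) we have $\ell d=|\det(v,v')|\ge N$ and $\ell|w|\le2M$. Together with (6), this gives
$$d\ \ge\ \frac{N|w|}{2M}\ =\ 2tk^2|w|\ >\ \mu\,|b-b'| .$$
So $\kappa-\kappa'=d(j-j')-\mu(b-b')$ is a nonzero integer whenever $(b,j)\ne(b',j')$.

On the other hand, $d\le2M|w|$ and $|w|\le2M$, so (6) gives
$$|\kappa-\kappa'|\ \le\ 2kM+4(t-1)kM\ <\ 4tk^2M\ =\ N\ <\ p .$$
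Hence $\kappa\not\equiv\kappa'\pmod p$, and the Wronskian is not zero. $\qquad\blacksquare$

## References

1. R. Canetti, J. Friedlander, S. Konyagin, M. Larsen, D. Lieman and I. Shparlinski, *On the statistical properties of Diffie–Hellman distributions*, Israel J. Math. 120 (2000).
2. G. Hajós, *Solution to Problem 41*, Mat. Lapok 4 (1953).
3. D. R. Heath-Brown and S. Konyagin, *New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum*, Quart. J. Math. 51 (2000).
4. Z. Kelley, *Roots of sparse polynomials over a finite field*, LMS J. Comput. Math. 19 (2016); arXiv:1602.00208.
5. M. Lewko, *A Szemerédi–Trotter theorem in arbitrary fields*, arXiv:2609.27023.
6. C. Miao and R. Xie, *The Szemerédi–Trotter estimate in finite field with its applications*, arXiv:2609.35190. See also the exposition in H.-H. H. Yu, *Two proofs and a tight Szemerédi–Trotter theorem*, arXiv:2610.10649.
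7. I. E. Shparlinski and J. F. Voloch, *Value sets of sparse polynomials*, Canad. Math. Bull. 63 (2020); arXiv:1809.02708. Theorem numbers refer to the arXiv version.
8. S. A. Stepanov, *On the number of points of a hyperelliptic curve over a finite prime field*, Izv. Akad. Nauk SSSR Ser. Mat. 33 (1969).
9. K.-O. Stöhr and J. F. Voloch, *Weierstrass points and curves over finite fields*, Proc. London Math. Soc. 52 (1986).
10. J. F. Voloch, *Diagonal equations over function fields*, Bol. Soc. Brasil. Mat. 16 (1985).
11. J. F. Voloch, *On the number of values taken by a polynomial over a finite field*, Acta Arith. 52 (1989).
12. U. Zannier, *On the number of terms of a composite polynomial*, Acta Arith. 127 (2007).
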